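\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\emp}{\varnothing}
\newcommand{\C}{\mathcal{C}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\CL}{\C_{L_\infty}}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\hoDes}{\operatorname{ho}\mathfrak{Des}}
\newcommand{\im}{\operatorname{Im}}
\title{Correlators and the Homotopy Theory of Probability Spaces\\[1mm]
\large A short proof that descendants form a homotopy functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

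\begin{document}
\maketitle

\begin{abstract}
Park attached a unital $sL_\infty$-algebra, called the descendant, to every
homotopy probability algebra, and proved that this defines a functor between
homotopy categories. We give a short proof of his theorem in full generality,
with arbitrary correlation products, with units, and with descendant morphisms
up to arbitrary homotopy. The correlation products can replace the projection
onto cogenerators in each equation that has to be checked, and the equation
then becomes linear. The homotopy invariance of laws, the formality of
descendants and the flat structure on a complete space of random variables
follow in a few lines each.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this note is to simplify the proof of the theorem on which Park's
homotopy probability theory \cite{P} rests.

An expectation $\iota$ on a commutative algebra of random variables is linear
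but not multiplicative. Its cumulants, defined by
\[
\iota(x_1\cdots x_n)=\sum_{\pi\in P(n)}\kappa(x_{B_1})\cdots\kappa(x_{B_{|\pi|}}),
\]
record the discrepancy. In the homotopical theory the random variables form a
cochain complex, and the iterated products are replaced by symmetric operations
$M_n$ subject only to a unit condition. Sums over partitions then turn the
differential into an $sL_\infty$-structure and turn cochain maps into
$sL_\infty$-morphisms. The theorem says that this construction respects units,
composition and homotopy. Park proves it in \cite[\S7.3]{P} by a series of
inductions and resummations, the longest of which verifies the homotopy flow
equation.

For an associative binary product the brackets are those of Koszul
\cite{Kos,BDA}, and a shorter argument is known. One lifts the product to an
automorphism of the symmetric coalgebra, inverts it, and conjugates. This is
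done by Drummond-Cole, Park and Terilla \cite{DPT} and by Ranade and Sullivan
\cite{RS}; see also Markl \cite{Ma} and Bandiera \cite{Ba}. In \cite{DPT}
homotopies are transported as well, after extending scalars to $\kk[t,dt]$, and
more general products are suggested in a remark. These accounts do not include
the auxiliary homotopy $\La$ on which a descendant morphism depends. To reach
the full theorem by their route one must still deal with $\La$, check the unit
conditions on brackets, morphisms and homotopies, and pass from $\kk[t,dt]$ to
the flow equation.

The proof below needs none of these steps, and no automorphism or extension of
scalars. Any coalgebraic treatment begins with the fact that a coalgebra map or
coderivation is determined by its projection $p$ onto the cogenerators. The
proof of that fact uses only that $p$ is the identity on cogenerators, so it
applies equally to $M=\sum M_n$. If the empty word is included in the symmetric
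coalgebra, then multiplication by the unit is a coderivation too. Every
condition to be checked, including the unit conditions and the flow equation,
now says that some coderivation vanishes, and we check it by applying $M$.
Morphisms into a descendant become cochain maps, which we call correlators.
The required homotopy becomes a straight line, and $\La$ becomes an ordinary
cochain homotopy.

Several ingredients come from earlier work. Lemma~\ref{retraction} is the
classical cofreeness lemma (see \cite[Appendix B]{Q}) with a weaker hypothesis;
it is equivalent to cofreeness together with the invertibility used in
\cite{DPT,RS}. The characterization of descendants by $MD=KM$ and $M'F=fM$ is
in \cite{RS} for binary products. The correspondence between morphisms and
correlators is proved in \cite[\S7.4]{P} for a source with zero structure and
no unit, and the name is taken from \cite{P2}. Bashkirov and Voronov \cite{BV}
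prove a related adjunction for $BV_\infty$-algebras. Drummond-Cole and Terilla
\cite{DT} interpolate moments linearly in the Gaussian example. The
contribution here is to prove the correspondence for an arbitrary unital
source, with homotopies, directly from the cofreeness lemma, and to deduce the
whole theorem from it.

\section{Summary}

We first recall the objects of \cite{P}. The notation for partitions and signs
is fixed in Section~\ref{conventions}.

\begin{definition}
A \emph{correlation algebra} is a pointed graded vector space $\C$ with
degree $0$ maps $M_n:S^n\C\to\C$, $n\ge1$, such that $M_1$ is the identity and
\[
M_{n+1}(x_1,\dots,x_n,1_\C)=M_n(x_1,\dots,x_n).
\]
A \emph{homotopy probability algebra} is a correlation algebra with a
differential $K$ making it a pointed cochain complex. Morphisms are pointed
cochain maps, and homotopies are pointed cochain homotopies. None of these is
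required to be compatible with the $M_n$.
\end{definition}

The \emph{descendant} $\CL$ of $\C$ is the space $\C$ with the degree $1$ maps
$\ell_n:S^n\C\to\C$ defined recursively by
\begin{equation}\label{desA}
KM(x_1,\dots,x_n)=\sideset{}{'}\sum_{\pi,i}\ep(\pi,i)\,
M\big(x_{B_1},\dots,\ell(x_{B_i}),\dots,x_{B_{|\pi|}}\big).
\end{equation}
Let $f:\C\to\C'$ be a morphism. Call a family $\La$ of degree $-1$ maps
$\La_n:S^n\C\to\C'$ \emph{admissible} if $\La_1(1_\C)=0$ and
$\La_{n+1}(x_1,\dots,x_n,1_\C)=\La_n(x_1,\dots,x_n)$ for $n\ge1$. For such a
family, the \emph{descendant} $\phi=\phi^{f,\La}$ of $f$ is defined recursively
by
\begin{equation}\label{desM}
\begin{aligned}
fM(x_1,\dots,x_n)={}&\sum_{\pi}\ep(\pi)\,
M'\big(\phi(x_{B_1}),\dots,\phi(x_{B_{|\pi|}})\big)+K'\La(x_1,\dots,x_n)\\
&+\sideset{}{'}\sum_{\pi,i}\ep(\pi,i)\,
\La\big(x_{B_1},\dots,\ell(x_{B_i}),\dots,x_{B_{|\pi|}}\big).
\end{aligned}
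\end{equation}

\begin{theorem}\label{main}
Over any field of characteristic zero, the following hold.
\begin{enumerate}
\item The descendant $\CL$ is a unital $sL_\infty$-algebra.
\item Every descendant $\phi^{f,\La}$ is a unital $sL_\infty$-morphism
$\CL\to\CL'$.
\item As $\La$ varies, the descendants of $f$ form exactly one homotopy class
of unital $sL_\infty$-morphisms. This class depends only on the homotopy class
of $f$.
\item The descendant $\phi^{I,0}$ of the identity is the identity, and
$\phi^{f',\La'}\bullet\phi^{f,\La}=\phi^{f'f,\La''}$ for an admissible $\La''$.
\end{enumerate}
Hence $\C\mapsto\CL$, $[f]\mapsto[\phi^{f,\La}]$ is a functor $\hoDes$ from the
homotopy category of homotopy probability algebras to that of unital
$sL_\infty$-algebras.
\end{theorem}

This is the main theorem of \cite[\S7.3]{P}, slightly sharpened: in (3) the
descendants fill the whole class, and in (4) the identity is exact.

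Section~\ref{preludes} sets up the coalgebra formalism.
Theorem~\ref{main} is proved in Sections~\ref{corr} and~\ref{functor}.
Sections~\ref{laws}--\ref{flat} deduce the results of \cite{P} on laws,
complete integrability, formality, complete spaces and flat coordinates.
No result of the papers cited above is used.

\section{Conventions}\label{conventions}

Vector spaces are $\mathbb Z$-graded over a field $\kk$ of characteristic zero,
maps are linear and homogeneous, and the Koszul sign rule applies. A
\emph{pointed} space $V$ has a chosen element $1_V$ of degree $0$. In a pointed
cochain complex this element is closed and not exact. Pointed maps preserve it
and pointed homotopies annihilate it.

We write $\pi=B_1\sqcup\dots\sqcup B_{|\pi|}$ for an element of the set $P(n)$
of partitions of $\{1,\dots,n\}$. The sign $\ep(\pi)$ is the Koszul sign of
rearranging $x_1,\dots,x_n$ as $x_{B_1},\dots,x_{B_{|\pi|}}$, and
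$\ep(\pi,i)=\ep(\pi)(-1)^{|x_{B_1}|+\dots+|x_{B_{i-1}}|}$. A primed sum runs
over the pairs $(\pi,i)$ for which all blocks other than $B_i$ are singletons.

Let $\Sy V=\bigoplus_{n\ge0}S^nV$ be the graded symmetric algebra, and let
$p:\Sy V\to V$ be the projection. The empty word is written $\emp$, to
distinguish it from $1_V$. The coproduct $\Delta w=\sum w_{(1)}\otimes w_{(2)}$
is the algebra map with $\Delta v=v\otimes\emp+\emp\otimes v$ for $v\in V$.
An element $z$ is \emph{primitive} if $\Delta z=z\otimes\emp+\emp\otimes z$.
The primitive elements are exactly those of $V$, because $\Delta$ followed by
multiplication is $2^n$ on $S^nV$.

A family of maps $S^nV\to W$, $n\ge1$, is regarded as one map $\Sy V\to W$,
which is zero on $\emp$ unless another value is specified. A map depending on
$\tau$ is \emph{polynomial} if its restriction to each $S^nV$ is polynomial in
$\tau$. A dot denotes $d/d\tau$.

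\section{Preludes}\label{preludes}

\subsection{Coalgebra maps and coderivations}

A \emph{coalgebra map} is a degree $0$ map $F:\Sy V\to\Sy W$ with $F\emp=\emp$
and $\Delta F=(F\otimes F)\Delta$. A \emph{coderivation along} $F$ is a map $Y$
with $\Delta Y=(Y\otimes F+F\otimes Y)\Delta$. A \emph{coderivation} is a
coderivation along the identity $I$. If $F(\tau)$ is a polynomial family of
coalgebra maps, then differentiation shows that $\dot F$ is a coderivation
along $F$.

Call a degree $0$ map $N:\Sy W\to W$ a \emph{retraction} if it is the identity
on $W$.

\begin{lemma}\label{retraction}
Let $N:\Sy W\to W$ be a retraction.
\begin{enumerate}
\item The assignment $F\mapsto NF$ is a bijection from coalgebra maps
$\Sy V\to\Sy W$ to degree $0$ maps $\Sy V\to W$ sending $\emp$ to $N\emp$.
\item For a coalgebra map $F$, the assignment $Y\mapsto NY$ is a bijection from
coderivations along $F$ to maps $\Sy V\to W$.
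\end{enumerate}
The inverse bijections preserve polynomial dependence on $\tau$.
\end{lemma}

\begin{proof}
Suppose two coalgebra maps, or two coderivations along $F$, agree on all words
shorter than $w$. By the coproduct identity, their difference on $w$ is
primitive. It therefore lies in $W$, where $N$ is injective. Both assignments
are thus injective, by induction on length.

For a degree $0$ family $\phi$ and any map $\eta:\Sy V\to W$, set
\begin{equation}\label{lifts}
F(x_1\cdots x_n)=\sum_{\pi\in P(n)}\ep(\pi)\,\phi(x_{B_1})\cdots\phi(x_{B_{|\pi|}}),
\qquad
Y(w)=\sum\eta(w_{(1)})\,F(w_{(2)}).
\end{equation}
The values of $\phi$ and $\eta$ are primitive and $\Delta$ is multiplicative.
So $\Delta F(x_1\cdots x_n)$ is a sum over partitions with each block placed in
the left or the right factor, which is $(F\otimes F)\Delta(x_1\cdots x_n)$.
In the same way, placing $\eta(w_{(1)})$ on the left or the right gives
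$\Delta Y=(Y\otimes F+F\otimes Y)\Delta$.

On words of length $n$, the map $NF$ is $\phi_n$ plus terms involving only the
$\phi_k$ with $k<n$. The map $NY$ is $\eta_n$ plus terms involving only $F$ and
the $\eta_k$ with $k<n$. Hence $NF$ and $NY$ can be prescribed by solving for
$\phi_n$ and $\eta_n$ in turn. This recursion preserves polynomial dependence.
\end{proof}

Taking $N=p$, we see that every $F$ and $Y$ has the form \eqref{lifts}, with
\emph{components} $\phi=pF$ and $\eta=pY$. If $\eta$ is odd and $\eta\emp=0$,
the second formula expands to
\begin{equation}\label{oddlift}
Y(x_1\cdots x_n)=\sum_{\pi,i}\ep(\pi,i)\,
\phi(x_{B_1})\cdots\eta(x_{B_i})\cdots\phi(x_{B_{|\pi|}}).
\end{equation}
For $F=I$ this is a primed sum.

Given coderivations $A$ of $\Sy V$ and $A'$ of $\Sy W$ of the same degree, and
a map $X:\Sy V\to\Sy W$, write $[A,X]=A'X-(-1)^{|A||X|}XA$.

\begin{lemma}\label{bracket}
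If $F$ is a coalgebra map, then $[A,F]$ is a coderivation along $F$. If
$[A,F]=0$ and $Y$ is a coderivation along $F$, then so is $[A,Y]$.
\end{lemma}

\begin{proof}
Use $\Delta A=(A\otimes I+I\otimes A)\Delta$ and the same identity for $A'$.
With $E=[A,F]$, they give $\Delta E=(E\otimes F+F\otimes E)\Delta$ and
\begin{equation}\label{leibniz}
\Delta[A,Y]=\big([A,Y]\otimes F+F\otimes[A,Y]
+E\otimes Y+(-1)^{|A||Y|}\,Y\otimes E\big)\Delta.\qedhere
\end{equation}
\end{proof}

\subsection{The category and homotopy category of unital $sL_\infty$-algebras}

For a pointed space $V$, let $u:\Sy V\to\Sy V$ be multiplication by $1_V$.
Since $1_V$ is primitive, $u$ is a coderivation. In terms of coalgebras, the
definitions of \cite[\S4.3]{P} read as follows.

\begin{definition}\label{slinfty}
\leavevmode
\begin{itemize}
\item[(A)] A \emph{unital $sL_\infty$-algebra} is a pointed space $V$ with a
degree $1$ coderivation $D$ such that $D\emp=0$ and
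\[
p[D,D]=0,\qquad p[u,D]=0.
\]
\item[(B)] A \emph{unital morphism} is a coalgebra map $F$ such that
\[
p[D,F]=0,\qquad p[u,F]=0.
\]
The composition $\bullet$ is composition of coalgebra maps.
\item[(C)] A \emph{flow} from $F(0)$ to $F(1)$ is a polynomial family $F(\tau)$
of unital morphisms, with a polynomial family $Y(\tau)$ of degree $-1$
coderivations along $F(\tau)$, such that $Y\emp=0$ and
\[
p\big(\dot F-[D,Y]\big)=0,\qquad p[u,Y]=0.
\]
\end{itemize}
Deleting the conditions involving $u$ gives the non-unital notions.
\end{definition}

To compare with \cite{P}, put $\ell=pD$, $\phi=pF$ and $\eta=pY$. The equations
on the left are
\[
\ell D=0,\qquad \ell'F=\phi D,\qquad \dot\phi=\ell'Y+\eta D.
\]
Expanded by \eqref{lifts} and \eqref{oddlift}, these are Park's
$sL_\infty$-relations, morphism relations and homotopy flow equation. The map
$pu$ sends $\emp$ to the unit and kills words of positive length. So the
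equations on the right say that $\phi_1(1_V)=1_{V'}$, and that $\ell_n$,
$\eta_n$ and $\phi_{n+1}$ vanish for $n\ge1$ when one argument is $1_V$. These
are Park's unit conditions.

\begin{lemma}\label{test}
Each displayed equation in Definition~\ref{slinfty} is equivalent to the same
equation with $p$ omitted, and to the same equation with $p$ replaced by any
retraction onto the target space.
\end{lemma}

\begin{proof}
By Lemma~\ref{bracket}, the expressions following $p$ in (A) and (B) are
coderivations along $I$ and $F$ respectively. Lemma~\ref{retraction}(2) gives
the claim for them. In (C) we then have $[D,F]=[u,F]=0$, so the same two lemmas
apply again.
\end{proof}

\emph{Homotopy} is the equivalence relation generated by flows. If $(F,Y)$ is a
flow and $G$ is a morphism, then $(GF,GY)$ and $(FG,YG)$ are flows whenever the
composites are defined. Hence the homotopy category is well defined. Every
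homotopy constructed below is a single flow.

\begin{remark}
In \cite{P} only $F(0)$ is assumed to be a unital morphism in (C). The flows we
construct satisfy the stronger condition, so functoriality does not depend on
the difference. The two definitions do agree, as follows. Put
$X=\dot F-[D,Y]$ and $E=[D,F]$, so that $\dot E=[D,X]$. Suppose $X$ and $E$
vanish on words of length less than $n$, and let $w$ have length $n$. Then
\eqref{leibniz} and $Y\emp=0$ show that $Xw$ is primitive, so $Xw=pXw=0$. Since
$D$ does not increase length, $\dot Ew=0$, and so $Ew=0$. Thus $X=E=0$. Now
repeat the argument with $X=[u,Y]$ and $E=[u,F]$, for which again
$\dot E=[D,X]$. \hfill$\natural$
\end{remark}

\section{Homotopy Probability Spaces}

\subsection{Descendant algebras and correlators}\label{corr}

Let $\C$ be a homotopy probability algebra, and set $M\emp=1_\C$. The axioms of
a correlation algebra say that $M:\Sy\C\to\C$ is a retraction with $Mu=M$.
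By Lemma~\ref{retraction}(2) there is a unique coderivation $D$ with $MD=KM$.
The element $D\emp$ is primitive, so $D\emp=MD\emp=K1_\C=0$. By
\eqref{oddlift}, the equation $MD=KM$ is \eqref{desA}, so $pD=\ell$. We will
use only the two identities
\begin{equation}\label{two}
MD=KM,\qquad Mu=M.
\end{equation}

\begin{lemma}\label{algebra}
The descendant $\CL$ is a unital $sL_\infty$-algebra.
\end{lemma}

\begin{proof}
We have $M[D,D]=2K^2M=0$ and $M[u,D]=KM-KM=0$. Apply Lemma~\ref{test}.
\end{proof}

Let $V$ be any unital $sL_\infty$-algebra. For a map $\chi:\Sy V\to\C$, put
$\partial\chi=K\chi-(-1)^{|\chi|}\chi D$.

\begin{definition}
A \emph{correlator} of $V$ in $\C$ is a degree $0$ map $\Pi:\Sy V\to\C$ with
\[
\partial\Pi=0,\qquad \Pi u=\Pi,\qquad \Pi\emp=1_\C.
\]
A degree $-1$ map $\chi:\Sy V\to\C$ is \emph{admissible} if $\chi u=\chi$ and
$\chi\emp=0$. In that case $\Pi+\partial\chi$ is again a correlator, because
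$Du=uD$ and $D\emp=0$. We say that it is \emph{homotopic} to $\Pi$.
\end{definition}

\begin{proposition}\label{key}
The assignment $F\mapsto MF$ is a bijection from unital morphisms $V\to\CL$ to
correlators of $V$ in $\C$. Two morphisms are homotopic if and only if their
correlators are. The same holds without units, if all conditions involving $u$
on $\Sy V$ are deleted.
\end{proposition}

\begin{proof}
For any map $X:\Sy V\to\Sy\C$, the identities \eqref{two} give
\[
M[D,X]=\partial(MX),\qquad M[u,X]=MX-MXu.
\]
Replace $p$ by $M$ in Definition~\ref{slinfty}, as Lemma~\ref{test} allows, and
write $\Pi=MF$ and $\chi=MY$. The equations become
\[
\text{(B)}\quad\partial\Pi=0,\quad\Pi u=\Pi;
\qquad\qquad
\text{(C)}\quad\dot\Pi=\partial\chi,\quad\chi u=\chi.
\]
Also $Y\emp=\chi\emp$, since $Y\emp$ is primitive. By Lemma~\ref{retraction},
unital morphisms therefore correspond bijectively to correlators, and flows
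correspond bijectively to polynomial families of correlators $\Pi(\tau)$ and
admissible maps $\chi(\tau)$ with $\dot\Pi=\partial\chi$.

Such a family satisfies $\Pi(1)-\Pi(0)=\partial\int_0^1\chi\,d\tau$.
Conversely, if $\Pi_1=\Pi_0+\partial\chi$, take
$\Pi(\tau)=\Pi_0+\tau\,\partial\chi$ and $\chi(\tau)=\chi$.
\end{proof}

\subsection{The homotopy functor to unital $sL_\infty$-algebras}\label{functor}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) is Lemma~\ref{algebra}.

By \eqref{two}, the map $fM$ is a correlator of $\CL$ in $\C'$. Admissibility
of $\La$ has the same meaning in Section~2 as in Section~\ref{corr}. If $F$ is
the coalgebra map with components $\phi^{f,\La}$, then \eqref{desM} reads
\begin{equation}\label{descorr}
M'F=fM-\partial\La.
\end{equation}
Thus the descendants of $f$ correspond exactly to the correlators homotopic to
$fM$. By Proposition~\ref{key} they are unital morphisms and form one homotopy
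class. If $\tilde f=f+K's+sK$ with $s(1_\C)=0$, then $sM$ is admissible and
$\tilde fM=fM+\partial(sM)$. So $\tilde f$ gives the same class as $f$. This
proves (2) and (3).

The map $F=I$ solves \eqref{descorr} for $f=I$ and $\La=0$. For a composite,
\[
M''F'F=(f'M'-\partial\La')F=f'fM-\partial(f'\La+\La'F).
\]
The map $\La''=f'\La+\La'F$ is admissible because $Fu=uF$ and $F\emp=\emp$.
This proves (4).
\end{proof}

\subsection{Homotopical random variables and their laws}\label{laws}

From now on fix a \emph{homotopy probability space}, that is, an algebra $\C$
with a morphism $c:\C\to\kk$ given up to homotopy. Here $\kk$ has zero
differential and its usual iterated product $M^\kk$. Fix also a degree $-1$ map
$\sigma:\im K\to\C$ with $K\sigma$ the identity.

A \emph{space of homotopical random variables} is a finite dimensional graded
space $V$, with $D=0$, together with a homotopy class of non-unital morphisms
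$V\to\CL$. Let $F$ be a representative, with components $\varphi$ and
correlator $\Pi=MF$. Its \emph{moments} are $\mu=c\Pi$ and its \emph{cumulants}
are $\kappa=\phi^{c,\La}\bullet\varphi$.

\begin{corollary}\label{momcum}
The moments and cumulants depend only on the homotopy classes of $c$ and $F$,
and
\[
\mu(v_1,\dots,v_n)=\sum_{\pi\in P(n)}\ep(\pi)\,
\kappa(v_{B_1})\cdots\kappa(v_{B_{|\pi|}}).
\]
\end{corollary}

\begin{proof}
Let $G$ have components $\phi^{c,\La}$. Since $DF=0$, equation
\eqref{descorr} gives $M^\kk GF=(cM-\La D)F=\mu$, which is the stated formula.
In particular $\mu$ determines $\kappa$. By Proposition~\ref{key}, other
representatives replace $c\Pi$ by $(c+rK)(\Pi+K\chi)$, which equals $c\Pi$.
\end{proof}

Neither this proof nor the next one uses the finite dimensionality of $V$.

\subsection{Complete integrability}

A space of homotopical random variables is \emph{homotopically completely
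integrable} if it has a representative whose components take values in
$\kk\cdot1_\C$.

\begin{corollary}
This holds if and only if $\Pi-\mu\cdot1_\C$ takes values in $\im K$. In
particular:
\begin{enumerate}
\item it holds for every $V$ concentrated in degree $0$, if every degree $0$
element of $\ker c$ is exact;
\item it holds for every $V$, if every cocycle in $\ker c$ is exact.
\end{enumerate}
\end{corollary}

\begin{proof}
A representative with values in $\kk\cdot1_\C$ has a correlator with values in
$\kk\cdot1_\C$, which must then be $\mu\cdot1_\C$. By Proposition~\ref{key}
this differs from $\Pi$ by some $K\chi$. Conversely, the family
$\kappa\cdot1_\C$ has correlator $\mu\cdot1_\C$ by Corollary~\ref{momcum}, and
$\chi=\sigma(\Pi-\mu\cdot1_\C)$ is a homotopy from it to $\Pi$. For (1) and
(2), note that the values of $\Pi-\mu\cdot1_\C$ are cocycles in $\ker c$.
\end{proof}

\begin{remark}
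In \cite[\S7.5]{P}, statement (1) appears without the restriction on $V$, but
the proof there uses $\im\varphi_n\subset\C^0$. Some restriction is needed.
Take $\C=\kk[\xi]$ with $|\xi|=-1$ and $K=0$, and let $V$ be spanned by an
element $v$ of degree $-1$ with $\varphi_1(v)=\xi$. The degree $0$ part of
$\ker c$ is zero, but $\Pi(v)-\mu(v)1_\C=\xi$ is not exact. \hfill$\natural$
\end{remark}

\subsection{Formality and complete spaces}

Let $H$ be the cohomology of $\C$, pointed by the class $1_H$ of $1_\C$.

\begin{corollary}
There is a unital $sL_\infty$-quasi-isomorphism from $H$, with zero structure,
to $\CL$.
\end{corollary}

\begin{proof}
Choose a graded complement to $\kk\cdot1_H$ and declare the product of any two
of its elements to be zero. This makes $H$ a unital graded commutative
associative algebra, hence a homotopy probability algebra with $K=0$. Its
descendant has $D=0$. A choice of representatives with $1_H\mapsto1_\C$ is a
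pointed quasi-isomorphism $f:H\to\C$. Take $\phi^{f,0}$, whose first component
is $f$.
\end{proof}

A \emph{complete space} of homotopical random variables is a pointed space
$\sS$, with $D=0$, together with a homotopy class of unital quasi-isomorphisms
$\sS\to\CL$. Let $\varphi$ be a representative with correlator $\Pi$. Put
$f=\varphi_1$, and let $\bar f:\sS\to H$ be the induced isomorphism. The values
of $\Pi$ are cocycles, so we may define
\[
M^\sS(w)=\bar f^{-1}[\Pi w],\qquad \iota=cf.
\]

\begin{corollary}\label{complete}
The maps $M^\sS$ and $\iota$ depend only on the homotopy classes of $\varphi$
and $c$. They make $\sS$ a homotopy probability space with zero differential.
Moreover $\varphi$ is a descendant of $f$, we have $\mu=\iota M^\sS$, and
$\kappa$ is the descendant of $\iota$. Thus $\hoDes$ carries the triangle
$\iota=cf$ to the triangle $\kappa=\phi^{c,\La}\bullet\varphi$.
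\end{corollary}

\begin{proof}
By Proposition~\ref{key}, a homotopy of $\varphi$ changes $\Pi$, and its
restriction $f$, by exact terms. This proves independence. The relations
$\Pi|_\sS=f$, $\Pi u=\Pi$ and $\Pi\emp=1_\C$ show that $M^\sS$ is a retraction
with $M^\sS u=M^\sS$ and $M^\sS\emp=1_\sS$.

The values of $fM^\sS-\Pi$ are exact, and $\chi=\sigma(fM^\sS-\Pi)$ is
admissible. The identity $\Pi=fM^\sS-K\chi$ is \eqref{descorr}, so
$\varphi=\phi^{f,\chi}$. Applying $c$ gives $\mu=\iota M^\sS$. The formula of
Corollary~\ref{momcum} is then \eqref{desM} for $\iota$.
\end{proof}

\subsection{Flat coordinates}\label{flat}

Suppose $\sS$ is finite dimensional. Choose a basis $e_\alpha$ with
$e_0=1_\sS$ and dual coordinates $t^\alpha$. Put $x=\sum t^\alpha e_\alpha$,
which has degree $0$, and let $\partial_\alpha$ be the left derivative with
respect to $t^\alpha$. Park's operations $m_n$ on $\sS$ are defined recursively
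by
\begin{equation}\label{m}
M^\sS(v_1,\dots,v_n,a,b)=\sum_{J\subset\{1,\dots,n\}}
\pm\,M^\sS\big(v_J,\,m(v_{J^c},a,b)\big),\qquad n\ge0,
\end{equation}
with Koszul signs. Define formal power series $T^\gamma$,
$A_{\alpha\beta}{}^\gamma$ and $Z$ by
\begin{gather*}
T=\sum_\gamma T^\gamma e_\gamma=M^\sS(e^x)-1_\sS,\qquad Z=\mu(e^x),\\
\sum_\gamma A_{\alpha\beta}{}^\gamma e_\gamma
=\sum_{n\ge0}\frac1{n!}\,m_{n+2}(x,\dots,x,e_\alpha,e_\beta).
\end{gather*}
Here $Z$ is the moment generating function.

\begin{corollary}
The connection
$\nabla_{\partial_\alpha}\partial_\beta=\sum_\gamma A_{\alpha\beta}{}^\gamma\partial_\gamma$
is flat and torsion-free, and the $T^\gamma$ are affine flat coordinates for
it. We have $A_{0\beta}{}^\gamma=\delta_\beta^\gamma$,
$\partial_0T^\gamma=T^\gamma+\delta_0^\gamma$, and
\[
Z=1+\sum_\gamma T^\gamma\iota(e_\gamma),\qquad
\partial_\alpha\partial_\beta Z=\sum_\gamma A_{\alpha\beta}{}^\gamma\partial_\gamma Z,
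\qquad \partial_0Z=Z.
\]
\end{corollary}

\begin{proof}
We have $\partial_\beta T=M^\sS(e^xe_\beta)$ and
$\partial_\alpha\partial_\beta T=M^\sS(e^xe_\alpha e_\beta)$. In \eqref{m} put
$v_i=x$, $a=e_\alpha$ and $b=e_\beta$, divide by $n!$ and sum over $n$. This
gives
\[
\partial_\alpha\partial_\beta T=\sum_\gamma A_{\alpha\beta}{}^\gamma\,\partial_\gamma T.
\]
Since $T^\gamma$ is $t^\gamma$ plus terms of higher order, the $T^\gamma$ are
formal coordinates. As
$\partial_\beta=\sum_\rho(\partial_\beta T^\rho)\,\partial/\partial T^\rho$,
the displayed equation says that $\nabla$ is the connection for which the
fields $\partial/\partial T^\rho$ are parallel. That connection is flat and
torsion-free.

From $M^\sS u=M^\sS$ we get $\partial_0T=T+1_\sS$. Hence
$\partial_0\partial_\beta T=\partial_\beta T$, and so
$A_{0\beta}{}^\gamma=\delta_\beta^\gamma$. Finally $Z=\iota(1_\sS+T)$ by
Corollary~\ref{complete}, and the equations for $Z$ follow from those for $T$.
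\end{proof}

\end{document}
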